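\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}

\def\BF{\mathbf{F}}
\def\BL{\mathbf{L}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\cX{\mathcal{X}}
\def\cG{\mathcal{G}}
\def\tP{\tilde{P}}

\title{On the Public Communication Needed for Key Agreement \\ in the Random Oracle Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the public communication that two parties need in order to agree on a secret key when their only resource is a random oracle. Haitner, Mazor, Oshman, Reingold and Yehudayoff conjectured that a protocol with $\ell$ queries and $c$ bits of communication can always be broken with $O(c\ell)$ queries, so that Merkle's puzzles would use communication optimally. We treat the oracle as a pairwise independent network with random incidences, and adapt the method of Mukherjee, Kashyap and Sankarasubramaniam for bounding communication in such networks. This proves the conjectured bound whenever the queries are drawn independently, from arbitrary distributions, for any number of rounds and any probability of agreement. The method charges the eavesdropper one query for each point that the parties are likely to use. By making such points expensive to reach, we then settle the general conjecture in the negative. We construct adaptive protocols that withstand $\Omega(\ell c^2/\log^2 c)$ queries, with $\log\ell=\Theta(\log^4 c)$. Their security exceeds $c\ell$ by more than any power of $\log\ell$.
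\end{abstract}

\section{Introduction}\label{sec:intro}

Merkle \cite{Merkle} showed that two parties who make $\ell$ queries each to a public random function can agree on a key that an eavesdropper needs about $\ell^2$ queries to find. Impagliazzo and Rudich \cite{IR} proved that the advantage of the honest parties in this \emph{random oracle model} is at most polynomial, and Barak and Mahmoody \cite{BM} proved that it is at most quadratic.

These results put no limit on the length of the public discussion. Merkle's protocol uses at least $\ell$ bits, and when it is scaled down to $c$ bits, its security falls to roughly $c\ell$. Haitner et al.\ \cite{HMORY} conjectured that this loss cannot be avoided: every protocol with $\ell$ queries and $c$ bits should be breakable with $O(c\ell)$ queries. We follow the formulation of their conjecture in \cite{HMYZ}. To our knowledge, all previous results on it concern parties whose queries do not depend on the answers of the oracle.

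The same question has been studied for keys that are extracted from correlated sources. Building on Tyagi \cite{Tyagi}, Mukherjee, Kashyap and Sankarasubramaniam \cite{MKS} obtained sharp bounds for certain pairwise independent network (PIN) models, in which independent random variables are shared among prescribed sets of terminals. In this paper we carry their idea over to random oracles, and we decide the conjecture.

\subsection{Our Contributions}

The argument of \cite{MKS} has two steps. The key and the transcript are merged into one random variable $\BL$, and one asks how far the terminals are from being independent given $\BL$. The answer is then estimated with the inequality
\begin{equation}\label{eq:mks}
\sum_{i=1}^m I(X_i;\BL)\le t\,H(\BL),
\end{equation}
valid when each underlying variable is seen by $t$ of the $m$ terminals \cite[Lemma~7]{MKS}. In other words, a short $\BL$ says little about a random set of variables in which no single variable is likely to appear.

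Two parties who query an oracle at random points form a PIN model in which neither knows which variables are shared. We use a form of \eqref{eq:mks} to show that, once the eavesdropper has read the likely points, $\BL$ is almost blind to the remaining shared ones. This proves the conjectured bound for protocols with independent queries (Theorem~\ref{th:lower}).

Our main result is that the conjecture is false in general (Theorem~\ref{th:main}). Inequality \eqref{eq:mks} limits the \emph{number} of points that the eavesdropper has to read, but it says nothing about the cost of locating them. We construct protocols in which the honest parties can amortize this cost and the eavesdropper cannot. Their security is $\ell c^{2-o(1)}$, which is
\[
c\ell\cdot 2^{\Omega((\log\ell)^{1/4})}.
\]
The inputs and outputs of the oracle have $O(\log\ell)$ bits. The conjecture therefore remains false if one allows factors polynomial in $\log \ell$ or in the length of a query. The counterexamples have $c=\ell^{o(1)}$, and they do not decide the narrower question of whether fully quadratic security needs linear communication.

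\subsection{Related work}

Haitner et al.\ \cite{HMORY} proved their conjecture for two-round protocols with non-adaptive queries. For uniformly random queries and any number of rounds, they showed by a reduction from set disjointness that security against $Q$ queries requires $c=\Omega(Q^2/\ell^3)$. Theorem~\ref{th:lower} improves this to $\Omega(Q/\ell)$ and removes the uniformity assumption. Huang, Mao, Yang and Zhang \cite{HMYZ} proved the conjecture for all non-adaptive protocols in which the keys agree with probability one. Theorem~\ref{th:lower} allows disagreement, but it covers fewer query distributions.

Several of our tools come from elsewhere. Inequality \eqref{eq:mks} is a form of Shearer's lemma \cite{CGFS}. Reading the likely queries is the attack of \cite{IR,BM}, and the use of Hellinger distance to compare transcripts is familiar from \cite{BJKS}. Drucker \cite{Drucker} showed that the joint decision tree complexity of several functions can follow essentially any monotone subadditive cost function. Our puzzles realize a cost function of this kind on a uniformly random input. Their analysis is a pebbling argument in the style of Dwork, Naor and Wee \cite{DNW}. The device of singling out a polynomial on a line by its value at a random point is due to Sudan, Trevisan and Vadhan \cite{STV}.

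\subsection{Organization}

Section~\ref{sec:prelim} describes the model and states the conjecture. Section~\ref{sec:lower} proves it for independent queries, and Section~\ref{sec:adaptive} disproves it in general. Section~\ref{sec:conc} lists the questions that remain. Two lemmas of Section~\ref{sec:adaptive} are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$. The symbol $\log$ denotes the binary logarithm, while entropies and divergences are measured in nats. The restriction of a function $f$ to a set $S$ is denoted by $f_S$.

A \emph{random oracle} is a uniformly random function $f:\cX\to\Sigma$ between finite sets. Alice and Bob hold finite-valued private coins $\omega_A$ and $\omega_B$, independent of each other and of $f$. They query $f$ and send bits over a public channel. The bits sent so far determine who speaks next and whether the discussion has ended. The transcript is denoted by $\BF$. At the end, the parties output bits $K_A$ and $K_B$. In an \emph{$(\ell,c)$-protocol}, each party always makes at most $\ell$ queries, and $\BF$ always has at most $c$ bits. A \emph{$Q$-query eavesdropper} sees $\BF$, makes at most $Q$ adaptive queries, and outputs a bit $\hat K$. Computation is free for everyone.

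\begin{definition}
A protocol is \emph{$(Q,\epsilon)$-secure} if $\Pr[K_A=K_B]\ge1-\epsilon$, and $\Pr[\hat K=K_A]\le\frac12+\epsilon$ for every $Q$-query eavesdropper.
\end{definition}

\begin{conjecture}[\cite{HMORY}; see also \cite{HMYZ}]
For a sufficiently small constant $\epsilon>0$, every $(Q,\epsilon)$-secure $(\ell,c)$-protocol with $c\ge1$ has $Q=O(c\ell)$.
\end{conjecture}

\begin{definition}
A protocol has \emph{independent queries} if Alice's queries $X_1,\ldots,X_\ell$ are mutually independent functions of $\omega_A$, and Bob's queries $Y_1,\ldots,Y_\ell$ are mutually independent functions of $\omega_B$.
\end{definition}

The $2\ell$ queries may all have different distributions, and the messages may depend on the queries and their answers in any way.

\section{Lower Bound on Communication for Independent Queries}\label{sec:lower}

\begin{theorem}\label{th:lower}
For every $(\ell,c)$-protocol with independent queries and every positive integer $Q$, there is a $Q$-query eavesdropper with
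\[
\Pr[\hat K=K_A]\ \ge\ \Pr[K_A=K_B]-\frac{48(c+2)\ell}{Q}.
\]
\end{theorem}

We first set up the comparison on which the proof rests. Put $p=2\ell/Q$,
\[
m_A(x)=\sum_i\Pr[X_i=x],\qquad m_B(x)=\sum_i\Pr[Y_i=x],
\]
and $E=\{x:\max(m_A(x),m_B(x))>p\}$. Then $|E|\le Q$. We condition on a fixed value of $f_E$ throughout the section. Let $S_A$ and $S_B$ be the two sets of queries, and let $J=(S_A\cap S_B)\setminus E$.

Extend the protocol by having Alice announce $K_A$ and then Bob announce $K_B$. The extended transcript is $\BL=(\BF,K_A,K_B)$. Let $P$ be the law of $(\omega_A,\omega_B,\BL)$. In the \emph{decoupled experiment}, Alice and Bob use oracles $f^A$ and $f^B$ that equal $f$ on $E$, and are independent and uniform elsewhere. Its probabilities are denoted by $\tP$. Unless stated otherwise, expectations and information quantities in this section refer to the decoupled experiment.

The variables $V_A=(\omega_A,f^A)$ and $V_B=(\omega_B,f^B)$ are independent. They remain so given any prefix of $\BL$, since the pairs that produce a given prefix form a product set. Their independence also gives
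\begin{equation}\label{eq:budget}
I(V_A;\BL)+I(V_B;\BL)\le H(\BL)\le(c+2)\ln2 .
\end{equation}

The proof uses three lemmas. The first is \eqref{eq:mks}, with the fraction $t/m$ replaced by a probability.

\begin{lemma}\label{lem:read}
Let $\xi$ be a random function, with any law, from a finite set $\cX'$ to $\Sigma$. For $S\subseteq\cX'$, let $D(S)=|S|\ln|\Sigma|-H(\xi_S)$. Then $D$ is non-decreasing. If a random set $S$ contains each point with probability at most $\theta$, then $\E\,D(S)\le\theta D(\cX')$.
\end{lemma}
\begin{IEEEproof}
Adding a point to $S$ raises $H(\xi_S)$ by at most $\ln|\Sigma|$, which gives monotonicity. Order $\cX'$, and put $\delta_x=\ln|\Sigma|-H(\xi(x)\mid\xi(y),\,y<x)\ge0$. By the chain rule, $D(S)\le\sum_{x\in S}\delta_x$, with equality for $S=\cX'$. Now average over $S$.
\end{IEEEproof}

For $S\subseteq\cX\setminus E$, let $D_A(S)$ be the quantity $D(S)$ for the conditional law of $f^A$ given the values of $\omega_A$ and $\BL$. Define $D_B(S)$ in the same way. Since $f^A$ is uniform outside $E$ and independent of $\omega_A$,
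\begin{equation}\label{eq:total}
\E\,D_A(\cX\setminus E)=I(f^A;\BL\mid\omega_A).
\end{equation}

\begin{lemma}\label{lem:tv}
The total variation distance between the laws of $(\omega_A,\omega_B,\BL)$ under $P$ and $\tP$ is at most
\[
\E\min\{1,\ 2D_A(J)+2D_B(J)\}.
\]
\end{lemma}
\begin{IEEEproof}
Fix a value of $(\omega_A,\omega_B,\BL)$ of positive $\tP$-probability, and let $\langle\cdot\rangle$ denote the average over an oracle that is uniform outside $E$. Let $a(f)$ indicate that Alice, on receiving Bob's bits of $\BL$, sends her own bits of $\BL$. Define $b(f)$ similarly for Bob. The ratio of the two probabilities is $\langle ab\rangle/(\langle a\rangle\langle b\rangle)$.

The functions $a$ and $b$ depend only on $f_{S_A}$ and $f_{S_B}$, respectively, so they are independent given $f_J$. The ratio therefore equals $\langle\alpha\beta\rangle$, where $\alpha$ and $\beta$ are the conditional densities of $f^A_J$ and $f^B_J$ with respect to the uniform law. Now
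\[
\langle\alpha\beta\rangle\ \ge\ \langle\sqrt{\alpha\beta}\rangle^2\ \ge\ 1-\langle(\sqrt\alpha-\sqrt\beta)^2\rangle\ \ge\ 1-2\langle(\sqrt\alpha-1)^2\rangle-2\langle(\sqrt\beta-1)^2\rangle .
\]
By Jensen's inequality,
\[
\langle(\sqrt\alpha-1)^2\rangle=2-2\langle\sqrt\alpha\rangle\le-2\ln\langle\sqrt\alpha\rangle\le\langle\alpha\ln\alpha\rangle=D_A(J),
\]
and likewise for $\beta$. The lemma follows, because the distance equals $\E\max\{0,1-P/\tP\}$.
\end{IEEEproof}

The discussion can make a point likely even though it was unlikely at the start. Let $\BL_t$ consist of the first $t$ bits of $\BL$, or of all of $\BL$ if it is shorter. Put $m_A^t(x)=\sum_i\tP[X_i=x\mid\BL_t]$, and define $m_B^t(x)$ similarly. Call $x\notin E$ \emph{exposed} if $\max(m_A^t(x),m_B^t(x))>8p$ for some $t$. The set $Z$ of exposed points is a function of $\BL$.

\begin{lemma}\label{lem:exposed}
$\tP[J\cap Z\ne\emptyset]\le8p\,[I(\omega_A;\BL)+I(\omega_B;\BL)]$.
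\end{lemma}
\begin{IEEEproof}
Fix $x\notin E$. Let $\tau$ be the time at which $x$ is first exposed, with $\tau=c+2$ if this never happens. Let $\mathcal{A}_x$ be the event $m_A^\tau(x)>8p$, and let $\mathcal{B}_x$ be the corresponding event for Bob. A bit sent by one party does not change the conditional law of the other party's coins. Hence, at the time of exposure, only one of the two values exceeds $8p$. By conditional independence given $\BL_\tau$,
\begin{equation}\label{eq:first}
\tP[x\in J\cap Z]\le8p\,\E\bigl[m_A^\tau(x)\mathbf{1}_{\mathcal{A}_x}+m_B^\tau(x)\mathbf{1}_{\mathcal{B}_x}\bigr].
\end{equation}
Points with $m_A(x)=0$ contribute nothing to the first term. For the other points, let
\[
\phi_x(u)=u\ln\frac{u}{m_A(x)}-u+m_A(x).
\]
This function is convex and non-negative. For $x\notin E$ and $u>8p$, it is at least $u(\ln8-1)\ge u$. As $m_A^t(x)$ is a martingale, optional stopping gives
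\[
\sum_{x\notin E}\E\bigl[m_A^\tau(x)\mathbf{1}_{\mathcal{A}_x}\bigr]\le\E\sum_{x:\,m_A(x)>0}\phi_x\bigl(m_A^{c+2}(x)\bigr)\le\sum_iI(X_i;\BL)\le I(\omega_A;\BL).
\]
In the middle step, the linear terms of the $\phi_x$ cancel in the sum, and the log-sum inequality is applied to the rest. The last step uses the independence of the $X_i$. The same bound holds for Bob, and summing \eqref{eq:first} over $x$ completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:lower}]
Given $\BL$, the set $S_B'=S_B\setminus(E\cup Z)$ is independent of $\omega_A$, and it contains each point with probability at most $8p$. Lemma~\ref{lem:read} and \eqref{eq:total} give
\[
\E\,D_A(S_B')\le8p\,I(f^A;\BL\mid\omega_A).
\]
If $J\cap Z=\emptyset$, then $J\subseteq S_B'$, so that $D_A(J)\le D_A(S_B')$. The same holds with the parties exchanged. By Lemmas~\ref{lem:tv} and~\ref{lem:exposed}, the distance between $P$ and $\tP$ is at most
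\[
8p\,[I(\omega_A;\BL)+I(\omega_B;\BL)]+16p\,[I(f^A;\BL\mid\omega_A)+I(f^B;\BL\mid\omega_B)].
\]
By \eqref{eq:budget}, this is at most $16p(c+2)\ln2\le12p(c+2)$.

The eavesdropper queries $E$ and draws $\hat K$ from the $\tP$-law of $K_B$ given $\BF$. If $\BF$ has $\tP$-probability zero, she outputs $0$. Under $\tP$, the two keys are independent given $\BF$, and so $\tP[\hat K=K_A]=\tP[K_B=K_A]$. Each side changes by at most $12p(c+2)$ on passing to the real experiment. Substituting $p=2\ell/Q$ and averaging over $f_E$ proves the theorem.
\end{IEEEproof}

\section{Adaptive Queries: Does the bound survive?}\label{sec:adaptive}

It does not, as the following theorem shows.

\begin{theorem}\label{th:main}
For every $0<\epsilon<\frac12$, there is a sequence of $(Q,\epsilon)$-secure $(\ell,c)$-protocols with $c\to\infty$,
\[
\log\ell=\Theta(\log^4c)\qquad\text{and}\qquad Q=\Omega\!\left(\frac{\ell\,c^2}{\log^2c}\right).
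\]
The inputs and outputs of the oracle have $O(\log\ell)$ bits. The implied constants depend only on $\epsilon$.
\end{theorem}

The eavesdropper of Section~\ref{sec:lower} paid one query for each likely point. Here every likely point will be the solution of a puzzle that costs $\Omega(\ell)$ queries. The protocol has $d$ phases with $R$ puzzles each. A party picks a secret string in $[R]^d$, and performs one expensive computation tied to it. This lets her solve cheaply, in each phase, the puzzle named by the next symbol of her string. The strings are disclosed one symbol at a time. When the two parties happen to pick the same puzzle, they take a key from it and quietly switch to new strings. The eavesdropper is left with $\Omega(dR)$ candidates, over which she cannot amortize her work.

Fix $\epsilon$, and let $R$ be a large power of $2$. All asymptotic statements refer to $R\to\infty$. Put
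\[
\lambda=\lceil4\ln(4/\epsilon)\rceil,\qquad d=\lambda R,\qquad k=\lceil\log d\rceil .
\]
Let $q$ be the least power of $2$ exceeding $32kd^7$, and let $\F$ be the field of size $q$. We identify $[R]$ with a subset of $\F$. The remaining parameters are
\begin{gather*}
M=q^k,\qquad \sigma=q^{2k+2},\qquad h=1+k\log q,\\
N=\sigma^8,\qquad W=\sigma^2,\qquad b=(h+1)\log N,\qquad U=WMN^h .
\end{gather*}
The expensive computation will cost about $U$ queries. Note that $d$, $R^2$ and $M$ are at most $\sigma$, and that $\log U=\Theta(\log^4R)$.

\subsection{Formulas that test a prefix}

An \emph{item} is a pair in $\F^k\times\F$. We regard items as Boolean variables, and a set of items as the assignment that makes exactly its members true. Fix distinct points $p_1,\ldots,p_d\in\{0,1\}^k$. For $\alpha\in[R]^d$, fix a multilinear polynomial $P_\alpha$ in $k$ variables with $P_\alpha(p_s)=\alpha_s$ for all $s$. Let
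\[
C(\alpha)=\{(x,P_\alpha(x)):x\in\F^k\},
\]
a set of $M$ items. For a string $v\in[R]^t$ with $1\le t\le d$, define the monotone formula
\begin{equation}\label{eq:phi}
\Phi_v=\bigwedge_{x\in\F^k}\ \bigvee_{a\in\F}\ \bigwedge_{s\le t}\ \bigvee_{\substack{\deg g\le k\\ g(0)=v_s,\ g(1)=a}}\ \bigwedge_{\tau\in\F\setminus\{0\}}\bigl(p_s+\tau(x-p_s),\ g(\tau)\bigr),
\end{equation}
where $g$ ranges over univariate polynomials over $\F$.

\begin{lemma}\label{lem:prefix}
\emph{(a)} The set $C(\alpha)$ satisfies $\Phi_v$ for every non-empty prefix $v$ of $\alpha$.

\emph{(b)} If a set $I$ of items satisfies $\Phi_v$ for $n\le d^2$ strings $v$, none of which is a prefix of another, then $|I|\ge nM/2$.
\end{lemma}

The proof is in Appendix~\ref{app:prefix}. From now on we use two disjoint copies of the items, marked $A$ and $B$. Given strings $\hat\alpha,\hat\beta\in[R]^d$, attach to each $z=(t,u)\in[d]\times[R]$ the formula
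\begin{equation}\label{eq:psi}
\Psi_z=\Phi^A_{\hat\alpha_1\cdots\hat\alpha_{t-1}u}\ \vee\ \Phi^B_{\hat\beta_1\cdots\hat\beta_{t-1}u}.
\end{equation}
The disjunctions in \eqref{eq:phi} have $q$ and $q^{k-1}$ terms. Write each as a complete binary tree of OR gates, and delete repeated inputs of the bottom AND gates. Every path from the top of $\Psi_z$ to a leaf then meets exactly $h$ OR gates, and both inputs of every OR gate are gates. There are at most $2dq^{2k+1}$ leaves, and at most $\sigma$ gates and leaves in all. The tree of gates depends only on $t$. The strings affect only the items that feed the bottom gates.

\subsection{Turning formulas into puzzles}

We build an acyclic graph of \emph{cells}. For each item $\iota$ and each $i\in[N]^h$, there is an \emph{item cell} $(\iota,i)$. It has $W$ children of its own, which have no children. The item cells are shared by all the formulas.

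For each $z$ and each gate $\gamma$ of $\Psi_z$ that has $j$ OR gates strictly above it, there is a \emph{gate cell} $(z,\gamma,i)$ for every $i\in[N]^j$.
\begin{itemize}
\item If $\gamma$ is an AND gate, the children of $(z,\gamma,i)$ are the cells with the same index $i$ that belong to the inputs of $\gamma$. These are gate cells or item cells.
\item If $\gamma$ is an OR gate with inputs $\gamma_0$ and $\gamma_1$, the children form $N$ \emph{pairs}. The $e$th pair consists of $(z,\gamma_0,ie)$ and $(z,\gamma_1,ie)$. We call $(z,\gamma,i)$ an \emph{OR cell}.
\end{itemize}
The single cell of the top gate of $\Psi_z$ is the \emph{root} of puzzle $z$.

The oracle takes a cell and a $b$-bit string as input, and returns $2b$ bits. The first $b$ of these are the \emph{head}, and the others are the \emph{body}. Working upwards, we give each cell $w$ a \emph{solution} $y_w$ and a \emph{label} $\Lambda(w)=f(w,y_w)$. A cell is \emph{flagged} if the head of its label starts with $3\log\sigma$ zeros. The solution of an OR cell is the XOR of the bodies of the first members of those pairs in which both members are flagged. The solution of any other cell is the XOR of the bodies of its children. An empty XOR is zero. An algorithm \emph{solves} $w$ when it queries $(w,y_w)$.

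An OR cell can thus be solved by evaluating either side in full, and the other side only at the rare flagged positions. The next lemma shows that nothing much cheaper is possible.

It is convenient to choose the labels first. Given the formulas, an array $\Lambda$ of labels, and a function $G$ with the domain and range of $f$, define the \emph{planted oracle} by
\begin{equation}\label{eq:plant}
f(w,y)=\begin{cases}\Lambda(w)&\text{if }y=y_w,\\ G(w,y)&\text{otherwise,}\end{cases}
\end{equation}
where the solutions $y_w$ are computed from $\Lambda$.

\begin{lemma}\label{lem:puzzle}
Fix the formulas and the root labels. Let all other labels and $G$ be independent and uniform, and let $f$ be the planted oracle.

\emph{(a)} Let $I$ be a fixed set of items that satisfies $\Psi_z$. Given the labels of all item cells $(\iota,i)$ with $\iota\in I$, the root of puzzle $z$ can be solved with an expected number of at most $3\sigma N^h$ queries.

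\emph{(b)} Consider an algorithm that makes at most $Q\le\sigma^4N^h$ queries. Except with probability
\[
\eta=\sigma^4N^h\bigl(2^{-b}+e^{-\sigma/2}\bigr)=o(1),
\]
there are sets of items $I_i$, $i\in[N]^h$, with $W\sum_i|I_i|\le Q$ and the following property. If the algorithm solves the root of puzzle $z$, then $I_i$ satisfies $\Psi_z$ for at least half of the indices $i$.
\end{lemma}

The proof is in Appendix~\ref{app:puzzle}.

\subsection{The protocol}

We first describe the protocol with no limit on the number of queries. From disjoint bits of the root label of puzzle $z$, read two \emph{tags} $T_A(z),T_B(z)\in[R^2]$ and a \emph{key bit} $\kappa(z)$.

Alice draws $\alpha\in[R]^d$ uniformly and \emph{prepares} it. This means that she computes the labels of all item cells $(\iota,i)$ with $\iota$ in the $A$-copy of $C(\alpha)$, which takes $(W+1)MN^h\le2U$ queries. Bob does the same with a string $\beta$ and the $B$-copy. Phase $t$, for $t=1,\ldots,d$, runs as follows.
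\begin{enumerate}
\item The symbols announced in earlier phases define the formulas $\Psi_{(t,u)}$ by \eqref{eq:psi}. Alice solves puzzle $(t,\alpha_t)$ and Bob solves puzzle $(t,\beta_t)$, using Lemma~\ref{lem:puzzle}(a).
\item Each party privately tosses a fair coin to become \emph{active} or \emph{idle}. If active, Alice sends $T_A(t,\alpha_t)$. If active, Bob sends $T_B(t,\beta_t)$. An idle party sends a uniform element of $[R^2]$.
\item Alice has a \emph{match} if she is active and Bob's message equals $T_B(t,\alpha_t)$. In that case she records $\kappa(t,\alpha_t)$, redraws $\alpha_t,\ldots,\alpha_d$ uniformly, and prepares the new string. Bob does likewise if he is active and Alice's message equals $T_A(t,\beta_t)$.
\item The parties announce the current values of $\alpha_t$ and $\beta_t$. These are $\hat\alpha_t$ and $\hat\beta_t$.
\end{enumerate}
Each party outputs the first bit that it recorded, or $0$ if there is none. Step~1 is possible by Lemma~\ref{lem:prefix}(a), because a party's current string always begins with the symbols it has announced. The communication is $c=6d\log R$.

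The transcript and the outputs depend only on the coins and on the array $\Theta$ of root labels. We may therefore generate the experiment as follows. Draw the coins, all the labels and $G$ independently, with the labels and $G$ uniform. Compute the transcript, and with it the formulas. Then define $f$ by \eqref{eq:plant}. To see that this gives the right law, list the cells so that children precede parents, and the gate cells of earlier phases precede those of later phases. Given the coins, and the labels and oracle values of all preceding cells, the solution of the next cell $w$ is determined. Hence $f(w,\cdot)$ is uniform given these data, and $f$ is uniform and independent of the coins.

At the start of phase $t$, the pair $(\alpha_t,\beta_t)$ has not influenced any message or match. It is uniform and independent of $\Theta$ and of the outcomes of earlier phases. Call phase $t$ a \emph{hit} if both parties are active and $\alpha_t=\beta_t$ at its start. Both parties have a match in a hit, and they record the same bit. If there is a hit, let $z^*=(t,u)$ be the common puzzle of the first one, and let $\Theta'$ be $\Theta$ with the label of $z^*$ replaced by a fresh uniform label.

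The next lemma says that $z^*$ is well hidden, even from someone who knows all the other root labels.

\begin{lemma}\label{lem:hide}
For every puzzle $z$, transcript $\pi$ and array $\theta$,
\[
\Pr[z^*=z,\ \BF=\pi,\ \Theta'=\theta]\ \le\ R^{-2}\,\Pr[\BF=\pi,\ \Theta=\theta].
\]
\end{lemma}
\begin{IEEEproof}
Let $\varphi_s$ be the probability that phase $s$ produces the two tags and two symbols listed in $\pi$ when the root labels are $\theta$. It depends only on the labels of phase $s$, and
\[
\Pr[\BF=\pi,\ \Theta=\theta]=\Pr[\Theta=\theta]\prod_s\varphi_s .
\]
Write $z=(t,u)$. Considering only the case in which both parties are idle, we get $\varphi_t\ge\frac14R^{-4}R^{-2}$.

Now consider the left-hand side of the lemma. The labels other than that of $z$, together with the fresh label, equal $\theta$ with probability $\Pr[\Theta=\theta]$. Each phase $s\ne t$ then contributes a factor of at most $\varphi_s$. In phase $t$, both parties must be active and hold the symbol $u$, which has probability $\frac14R^{-2}$. The original label of $z$, which no other phase uses, must contain the tags listed in $\pi$. This has probability $R^{-4}$. Finally, the two redrawn symbols must be those listed in $\pi$, which has probability $R^{-2}$. The product of these three factors is at most $R^{-2}\varphi_t$.
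\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
We analyze agreement and secrecy for the protocol above, and then impose the limit on queries.

\textit{Part I: Agreement.} Given the past, each phase is a hit with probability $1/(4R)$. So there is no hit with probability at most $e^{-\lambda/4}\le\epsilon/4$. Call a match \emph{false} if its phase is not a hit. In such a phase, an active party compares a tag of its own puzzle either with a uniform message or with a tag of a different puzzle. The two agree with probability $R^{-2}$. Hence a false match occurs with probability at most $2d/R^2=o(1)$. If there is a hit and no false match, then $K_A=K_B=\kappa(z^*)$.

\textit{Part II: Secrecy.} Let $Q=\lfloor\epsilon R^2U/16\rfloor\le\sigma^4N^h$, and fix a $Q$-query eavesdropper. We may assume that she is deterministic. We first bound the number of roots that she solves. Condition on the coins and on $\Theta$, which fix the transcript and the formulas. Suppose that the conclusion of Lemma~\ref{lem:puzzle}(b) holds.

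Let $n$ be the number of solved roots $(t,u)$ with $u\notin\{\hat\alpha_t,\hat\beta_t\}$, and let $n_i$ be the number of their formulas that $I_i$ satisfies. Then $\sum_in_i\ge nN^h/2$. There are at most $dR\le d^2$ strings $\hat\alpha_1\cdots\hat\alpha_{t-1}u$ with $u\ne\hat\alpha_t$, and none is a prefix of another. The same is true for $\hat\beta$. Applying Lemma~\ref{lem:prefix}(b) to the $A$-items and to the $B$-items of $I_i$, we obtain $|I_i|\ge n_iM/2$. Therefore
\[
Q\ \ge\ W\sum_i|I_i|\ \ge\ \frac{nWMN^h}{4}\ =\ \frac{nU}{4}.
\]
At most $2d$ roots were left out of this count. Thus the expected number of solved roots is at most $2d+4Q/U+dR\eta$.

When there is a hit, let $f'$ be the planted oracle obtained by replacing $\Theta$ with $\Theta'$ and keeping the formulas. The eavesdropper's run on $(\BF,f')$ is determined by $(\BF,\Theta')$, the non-root labels and $G$. It is the same function of these as her real run is of $(\BF,\Theta)$, the non-root labels and $G$. The non-root labels and $G$ are independent of $(\BF,\Theta,\Theta',z^*)$. Lemma~\ref{lem:hide} therefore gives
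\begin{align}
\Pr[\text{there is a hit, and she solves $z^*$ on }(\BF,f')]
&\le R^{-2}\sum_z\Pr[\text{she solves $z$ on }(\BF,f)]\notag\\
&\le\frac{2d+4Q/U+dR\eta}{R^2}\ \le\ \frac\epsilon4+o(1).\label{eq:solve}
\end{align}
Here solving a puzzle means solving its root. A root has no parent, so $f$ and $f'$ differ at most at the query that solves $z^*$. Her two runs coincide unless she makes this query. The key bits affect neither $\BF$ nor $z^*$. Hence, given a hit, $\kappa(z^*)$ is uniform and independent of $(\BF,f')$. Combining this with \eqref{eq:solve} and Part~I, we get
\[
\Pr[\hat K=K_A]\le\tfrac12+\tfrac\epsilon2+o(1).
\]

\textit{Part III: Queries.} The expected number of strings that a party prepares is at most $1+d/(4R)+d/R^2\le\lambda$. By Lemma~\ref{lem:puzzle}(a), its $d$ puzzles cost at most $3d\sigma N^h\le3U$ further queries in expectation. The expected total is at most $(2\lambda+3)U\le3\lambda U$.

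Put $\ell=\lceil24\lambda U/\epsilon\rceil$. A party that is about to exceed $\ell$ queries stops querying, sends zeros from then on, and outputs $0$. By Markov's inequality, this changes the execution with probability at most $\epsilon/4$. For large $R$, the result is a $(Q,\epsilon)$-secure $(\ell,c)$-protocol.

Finally, $c=\Theta(R\log R)$, $\log\ell=\Theta(\log^4R)$ and $Q=\Omega(R^2\ell)$. Both $b$ and the length of the name of a cell are $O(h\log\sigma)=O(\log\ell)$.
\end{IEEEproof}

\section{Concluding remarks}\label{sec:conc}

We have shown that the $O(c\ell)$ attack conjectured in \cite{HMORY} exists when the queries are independent, and that it does not exist in general. In the first case, the inequality that governs communication in PIN models accounts for the whole trade-off. In the second, the parties gain by reusing work that an eavesdropper has to repeat.

Three questions remain. First, our protocols gain a factor of $2^{\Theta((\log\ell)^{1/4})}$ over $c\ell$, and we do not know whether a factor of $\ell^{\Omega(1)}$ is possible. In particular, we do not know whether security $\Omega(\ell^2)$ can be achieved with $o(\ell)$ bits. Second, the gain comes from the number of phases, so the conjectured bound may still hold for a constant number of rounds. Third, neither Theorem~\ref{th:lower} nor \cite{HMYZ} covers multi-round non-adaptive protocols with dependent queries and imperfect agreement. Our proof uses the independence of the queries only in the last step of Lemma~\ref{lem:exposed}.

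\appendices

\section{Proof of Lemma~\ref{lem:prefix}}\label{app:prefix}

For (a), given $x$ and $s$, choose $a=P_\alpha(x)$ and $g(\tau)=P_\alpha(p_s+\tau(x-p_s))$.

For (b), put $L(x)=\{a:(x,a)\in I\}$, and let $x$ be uniform on $\F^k$. Suppose, for a contradiction, that $\E|L(x)|<n/2$. Let $\cG_{s,x}$ be the set of polynomials $g$ of degree at most $k$ such that
\[
g(\tau)\in L(p_s+\tau(x-p_s))\quad\text{for all }\tau\ne0 .
\]
Call $x$ \emph{$s$-good} if the map $g\mapsto g(1)$ is injective on $\cG_{s,x}$. We claim that, for each $s$, the point $x$ fails to be $s$-good with probability at most $1/(2d)$.

Put $r=4dn\le4d^3$. Two distinct polynomials of degree at most $k$ agree in at most $k$ places, and $rk\le q-1$. If $|\cG_{s,x}|\ge r$, then counting the points on the graphs of $r$ of its members gives
\[
\sum_{\tau\ne0}|L(p_s+\tau(x-p_s))|\ \ge\ r(q-1)-\binom r2k\ \ge\ \frac{r(q-1)}2 .
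\]
Each of the points $p_s+\tau(x-p_s)$ with $\tau\ne0$ is uniform, so the sum has mean less than $n(q-1)/2$. By Markov's inequality, $\Pr[|\cG_{s,x}|\ge r]\le n/r=1/(4d)$.

Next let $\mu$ be uniform on $\F\setminus\{0\}$ and independent of $x$, and put $x'=p_s+\mu(x-p_s)$. Then $x'$ is uniform, and $\cG_{s,x'}$ consists of the polynomials $\tau\mapsto g(\mu\tau)$ with $g\in\cG_{s,x}$. So $x'$ fails to be $s$-good only if two members of $\cG_{s,x}$ agree at $\mu$. For each $x$ with $|\cG_{s,x}|<r$, this has probability at most
\[
\binom r2\frac{k}{q-1}\le\frac{8kd^6}{32kd^7}=\frac1{4d}.
\]
Adding the two bounds proves the claim.

At least half of all $x$ are therefore $s$-good for every $s\in[d]$. Fix such an $x$. For each of the $n$ strings $v$, the formula $\Phi_v$ supplies a value $a_v$ and polynomials $g_{v,s}\in\cG_{s,x}$ with $g_{v,s}(0)=v_s$ and $g_{v,s}(1)=a_v$. Taking $\tau=1$ shows that $a_v\in L(x)$. Any two of the strings, say $v$ and $v'$, differ at some position $s$ that both of them have. Then $g_{v,s}\ne g_{v',s}$, and so $a_v\ne a_{v'}$. Thus $|L(x)|\ge n$ for at least half of all $x$, which contradicts $\E|L(x)|<n/2$. \hfill\IEEEQED

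\section{Proof of Lemma~\ref{lem:puzzle}}\label{app:puzzle}

\textit{Part (a).} Select gates of $\Psi_z$ from the top down, taking all inputs of each selected AND gate, and one input satisfied by $I$ of each selected OR gate. Every selected leaf lies in $I$. Solve all the cells of the selected gates, from the bottom up. At an OR cell, the label of one member of each pair is already known. The other member matters only if the known one is flagged. In that case, compute its label by solving it and all of its descendants.

The selected gates have at most $\sigma N^h$ cells. Consider a selected OR gate with $j$ OR gates above it. Its cells have $N^{j+1}$ pairs in all, and each known member is flagged with probability $\sigma^{-3}$. The other member and its descendants number at most $\sigma(W+1)N^{h-j-1}\le2\sigma^3N^{h-j-1}$. The expected extra cost is thus at most $2N^h$ for each OR gate, and the expected total is at most $3\sigma N^h$.

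\textit{Part (b).} During a run of the algorithm, call an OR cell \emph{ready} if at most $N/(2\sigma)$ of its pairs have no solved member. Call any other cell ready if all its children are solved. A cell that is ready stays ready. We show that, except with probability $\eta$, no cell is solved before it is ready.

Consider a modified run in which a query $(w,y)$ to a cell that is not ready is answered with $G(w,y)$, and never counts as solving $w$. The true and modified runs coincide until the first such query that has $y=y_w$. It is therefore enough to bound the probability of such a query in the modified run.

In the modified run, draw each non-root label only when it is first needed. The label of a cell is needed when that cell is solved, or when a parent of it is queried while ready. The children of a ready cell are already solved unless it is an OR cell. A child of an OR cell has no other parent. It follows that when a cell $w$ is not ready, the labels of its unsolved children have not yet been drawn. These labels are uniform and independent of each other and of the run so far.

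If $w$ is not an OR cell, its solution is an XOR that includes the body of an unsolved child. A query to $w$ then has $y=y_w$ with probability $2^{-b}$. If $w$ is an OR cell, more than $N/(2\sigma)=\sigma^7/2$ of its pairs have both labels undrawn. The probability that none of these pairs has both members flagged is at most
\[
(1-\sigma^{-6})^{\sigma^7/2}\le e^{-\sigma/2}.
\]
If one of them does, then $y_w$ is uniform, because bodies are independent of heads. A union bound over the queries gives the failure probability $\eta$. We have $\eta=o(1)$, since $\sigma^4N^h2^{-b}=\sigma^{-4}$, $\ln(\sigma^4N^h)=O(\log^4R)$ and $\sigma\ge R$.

Suppose now that every solved cell was ready when it was first solved. Let $I_i$ be the set of items $\iota$ for which $(\iota,i)$ is solved. Each solved item cell has $W$ solved children of its own, so $W\sum_i|I_i|\le Q$.

Suppose that the root of puzzle $z$ is solved. Let $\gamma$ be an OR gate of $\Psi_z$ with $j$ OR gates above it. Say that $i\in[N]^h$ \emph{fails at $\gamma$} if the cell $(z,\gamma,i_1\cdots i_j)$ is solved, but neither member of its pair number $i_{j+1}$ is. By readiness, at most a fraction $1/(2\sigma)$ of the indices fail at $\gamma$. Hence at least half of the indices fail at no gate.

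Fix such an index $i$, and associate with each gate or leaf of $\Psi_z$ the cell whose index is the appropriate prefix of $i$. If the cell of an AND gate is solved, so are the cells of all its inputs. If the cell of an OR gate is solved, so is the cell of one of its inputs. By induction from the leaves, $I_i$ satisfies every subformula whose cell is solved. In particular, it satisfies $\Psi_z$. \hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{Merkle}
R.~C.~Merkle, ``Secure communications over insecure channels,'' \emph{Commun.\ ACM}, vol.~21, no.~4, pp.~294--299, 1978.

\bibitem{IR}
R.~Impagliazzo and S.~Rudich, ``Limits on the provable consequences of one-way permutations,'' in \emph{Proc.\ 21st ACM Symp.\ Theory of Computing (STOC)}, 1989.

\bibitem{BM}
B.~Barak and M.~Mahmoody-Ghidary, ``Merkle puzzles are optimal: An $O(n^2)$-query attack on any key exchange from a random oracle,'' in \emph{Proc.\ CRYPTO}, 2009.

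\bibitem{HMORY}
I.~Haitner, N.~Mazor, R.~Oshman, O.~Reingold and A.~Yehudayoff, ``On the communication complexity of key-agreement protocols,'' in \emph{Proc.\ 10th Innovations in Theoretical Computer Science Conf.\ (ITCS)}, 2019.

\bibitem{HMYZ}
M.-Y.~Huang, X.~Mao, G.~Yang and J.~Zhang, ``Communication lower bounds of key-agreement protocols via density increment arguments,'' in \emph{Proc.\ Theory of Cryptography Conf.\ (TCC)}, 2023.

\bibitem{Tyagi}
H.~Tyagi, ``Common information and secret key capacity,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~59, no.~9, pp.~5627--5640, 2013.

\bibitem{MKS}
M.~Mukherjee, N.~Kashyap and Y.~Sankarasubramaniam, ``On the public communication needed to achieve SK capacity in the multiterminal source model,'' arXiv preprint, July 2015.

\bibitem{CGFS}
F.~R.~K.~Chung, R.~L.~Graham, P.~Frankl and J.~B.~Shearer, ``Some intersection theorems for ordered sets and graphs,'' \emph{J.\ Combin.\ Theory Ser.~A}, vol.~43, pp.~23--37, 1986.

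\bibitem{BJKS}
Z.~Bar-Yossef, T.~S.~Jayram, R.~Kumar and D.~Sivakumar, ``An information statistics approach to data stream and communication complexity,'' \emph{J.\ Comput.\ Syst.\ Sci.}, vol.~68, no.~4, pp.~702--732, 2004.

\bibitem{Drucker}
A.~Drucker, ``Multitask efficiencies in the decision tree model,'' in \emph{Proc.\ 24th IEEE Conf.\ Computational Complexity (CCC)}, 2009.

\bibitem{DNW}
C.~Dwork, M.~Naor and H.~Wee, ``Pebbling and proofs of work,'' in \emph{Proc.\ CRYPTO}, 2005.

\bibitem{STV}
M.~Sudan, L.~Trevisan and S.~Vadhan, ``Pseudorandom generators without the XOR lemma,'' \emph{J.\ Comput.\ Syst.\ Sci.}, vol.~62, no.~2, pp.~236--266, 2001.

\end{thebibliography}
\end{document}
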